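# W∞ coherent states and an exact path integral for interacting fermions with an infinite fermi sea

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the $W_\infty$ coherent-state path integral of Dhar, Mandal and Wadia as an integral against a finite measure on continuous paths, and prove that it gives the exact real-time evolution. The fermi sea may be infinite, and the fermions may interact through an analytic potential of any strength and sign. This covers the double-scaled $c=1$ matrix model with a localized pair interaction. For $N$ fermions on a circle all moments of the weight are bounded independently of $N$, and at high density the measure converges to a Gaussian measure on collective fields. The $N$-independent bound holds in every dimension at mean-field coupling.

## 1. Introduction and Summary

The description of a fermi gas by bosons goes back to Bloch [1] and was made systematic in one dimension by Tomonaga [2]. Their bosons are density waves, and the description becomes exact when the dispersion is linear [3]. Collective field theory [4] restores part of the nonlinearity, but it cannot follow a fermi surface that folds over.

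Dhar, Mandal and Wadia [5,6] proposed keeping the whole one-body density matrix. Their field is a projector on a coadjoint orbit of $W_\infty$, and their action is a Berry phase minus an energy. In [6] they obtained this action for free fermions by inserting coherent states into the time evolution, with the double-scaled $c=1$ model as the example. That argument assumes a resolution of the identity on an infinite-dimensional orbit, and it expands overlaps as if the paths were differentiable.

The same action now underlies nonlinear bosonization in higher dimensions [7,8]. Park and Balents [9] showed that it is exact for free fermions when the integral is restricted to tree diagrams. Recent coherent-state derivations [10,11] start from finitely many orbitals and pass to the continuum formally. Exact operator and lattice bosonizations [12] use other variables. None of these supplies a measure on paths. The formal integral can give wrong answers even for one spin once the hamiltonian is quadratic in the generators [13]. The rigorous construction of Daubechies and Klauder [14] uses a finite-dimensional phase space and a limit of infinite diffusion constant.

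The work closest to ours is the stochastic mean-field method of Juillet and Chomaz [15], which was preceded for bosons by [16]. It writes an $N$-fermion state as an average of diffusing Slater determinants. Their bound on the norm of these determinants is proved for a finite-dimensional one-body space and diverges with $N$. It therefore says nothing about an infinite sea.

In this paper we remove that restriction. We use the diffusion of [15], whose phase is exactly the action of [6] with the interaction energy added. Our main result is that its weight has finite moments of every order at all times. The bound depends on the size of the fermi surface and not on the depth of the sea. As a result, the path integral exists without any cutoff or limiting regulator.

The proof writes the moving sea as the range of a non-hermitian idempotent which obeys an almost linear equation. The Pauli principle then implies that the density fluctuations grow only like the *logarithm* of a weighted norm of this idempotent. The logarithm has Gaussian tails, so the weight is integrable.

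Sections 2 and 3 state and prove the theorem. Section 4 applies it to the $c=1$ model, and Section 5 treats large $N$. We need analytic interactions, and on the infinite line they must be localized. In more than one dimension we obtain bounds uniform in $N$, but we do not treat an infinite sea.

## 2. Construction of the Path Integral from Coherent States

Let $h$ be a self-adjoint operator on a separable Hilbert space. Divide this space into levels by mutually orthogonal projections $\Pi_n$, $n\in\mathbb Z$, which sum to $1$ and commute with $h$. The fermi sea is
$$P=\sum_{n<0}\Pi_n .$$
These projections may have infinite rank. We write $P^\perp=1-P$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

Fix $\gamma>0$ and $\sigma\ge1$. We call a bounded self-adjoint operator $A$ *admissible* if
$$\|\Pi_nA\Pi_m\|\le e^{-2\gamma|n-m|}\quad\text{for all }n,m, \tag{1}$$
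and one of the following holds:

- (a) $\|\Pi_nA\Pi_m\|_1\le\sigma e^{-2\gamma|n-m|}$ for all $n,m$;
- (b) $\operatorname{rank}\Pi_n\le\sigma$ for all $n<0$.

Condition (a) is suited to continuous spectrum. In both cases $\sigma$ measures the size of the fermi surface. In Sections 2 and 3, $C$ denotes constants that depend only on $\gamma$.

Put $W=\sum_ne^{\gamma|n|}\Pi_n$, and let $\mathcal X$ be the Hilbert space of operators with
$$\|X\|_\gamma^2=\|WX\|_2^2+\|XW\|_2^2<\infty .$$

**Lemma 1.** *If $A$ is admissible, then $\|A\|\le C$, $\ \|[A,X]\|_\gamma\le C\|X\|_\gamma$, and $\|[A,P]\|_\gamma^2\le C\sigma$.*

*Proof.* Summing (1) over block diagonals bounds $A$, $WAW^{-1}$ and $W^{-1}AW$ by $\sum_re^{-\gamma|r|}$. This gives the first two claims.

The commutator $[A,P]$ contains only blocks in which exactly one of $n,m$ is negative. There are $2r$ such blocks with $|n-m|=r$, and for them $|n|,|m|\le r$. Under either (a) or (b), each has squared Hilbert–Schmidt norm at most $\sigma e^{-4\gamma r}$. Hence $\|[A,P]\|_\gamma^2\le\sum_r4r\sigma e^{-2\gamma r}$. ∎

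Let $\mathcal F$ be the charge-zero Fock space built on $P$, and let $\mathcal N$ count particles plus holes. Let $H_0$ be the second quantization of $h$, normalized to annihilate the sea. The $W_\infty$ generators are the normal-ordered bilinears $J(A)={:}\psi^\dagger A\psi{:}$. The orbit is
$$\mathcal O=\{\phi=\phi^\dagger=\phi^2:\ \delta\equiv\phi-P\text{ is Hilbert–Schmidt},\ \|P\delta\|_2=\|P^\perp\delta\|_2\}.$$
The last condition says that particles and holes are equal in number. It replaces the constraint $\operatorname{tr}\phi=N$ of [6], and it is preserved along continuous paths of projectors.

We use the following standard facts [17,18].

**(F1)** For $s=0,1,\dots$, the operator $J(A)$ maps $D(\mathcal N^{s+1})$ to $D(\mathcal N^s)$, with norm at most $C_s(\|A\|+\|[A,P]\|_2)$.

**(F2)** Each $\phi\in\mathcal O$ is the density matrix of a unit Slater vector $|\phi\rangle\in\mathcal F$, unique up to a phase. With $A^{\rm od}=PAP^\perp+P^\perp AP$,
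$$j(A)\equiv\langle\phi|J(A)|\phi\rangle=\operatorname{tr}(A^{\rm od}\delta)+\operatorname{tr}\big(A(1-2P)\delta^2\big). \tag{2}$$
This equals $\operatorname{tr}A\delta$ when $A\delta$ is trace class. Moreover
$$(J(A)-j(A))|\phi\rangle=b^\dagger(\phi^\perp A\phi)|\phi\rangle ,$$
where $b^\dagger(Z)$ creates a particle-hole pair over $\phi$ with wave function $Z$. The variance of $J(A)$ is therefore $v(A)=\|\phi^\perp A\phi\|_2^2$.

**(F3)** For Hilbert–Schmidt $Z=\phi^\perp Z\phi$, the vector $e^{b^\dagger(Z)}|\phi\rangle$ is holomorphic in $Z$. It is a Slater vector for the subspace $(1+Z)\operatorname{Ran}\phi$, with squared norm $\det(1+Z^\dagger Z)$. These maps provide charts on $\mathcal O$.

**(F4)** In the state $|\phi\rangle$, the observable $\mathcal N/2$ is distributed as a sum of independent Bernoulli variables with total mean $\|\delta\|_2^2/2$. Hence
$$\|(\mathcal N+1)^s|\phi\rangle\|\le C_s(1+\|\delta\|_2)^{2s}.$$

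By (F4), the holomorphic maps in (F3) are locally bounded in $D(\mathcal N^s)$, so they are holomorphic into $D(\mathcal N^s)$. Thus the unit Slater vectors form a circle bundle over $\mathcal O$ which maps smoothly into every $D(\mathcal N^s)$.

We consider the hamiltonian
$$H=H_0+V,\qquad V=\lambda_0J(A_0)+\frac12\sum_{a\ge1}\lambda_aJ(A_a)^2 , \tag{3}$$
where the $A_a$ are admissible and the $\lambda_a$ are real. We assume that
$$\lambda=\sum_{a\ge1}|\lambda_a|<\infty,\qquad\text{and put}\qquad g=|\lambda_0|+\sigma\lambda .$$
No sign or smallness condition is imposed, and $H$ need not be bounded below. By (F1), $V$ is a bounded map from $D(\mathcal N^2)$ to $\mathcal F$.

We work in the interaction picture. From now on $A_a$ stands for $e^{ith}A_ae^{-ith}$, which is again admissible, and $V(t)=e^{itH_0}Ve^{-itH_0}$. Write $j_a=j(A_a)$ and $v_a=v(A_a)$.

Choose $z_a$ with $z_a^2=-i\lambda_a$, and let $B_a$ be independent real Brownian motions. The paths are the solutions of
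$$d\phi=\sum_{a\ge0}\big(\phi^\perp A_a\phi\,d\zeta_a+\text{h.c.}\big),\qquad d\zeta_0=-i\lambda_0\,dt,\quad d\zeta_a=z_a\circ dB_a-i\lambda_aj_a\,dt . \tag{4}$$
For a vector field $\xi$, the notation $\xi\circ dB$ means $\xi\,dB+\frac12(\partial_\xi\xi)\,dt$. The coefficients of (4) are polynomials in $\delta$, so there is at most one solution. Its Hilbert–Schmidt quadratic variation is $4K_t$, where
$$K_t=\int_0^t\kappa\,ds,\qquad \kappa=\frac12\sum_{a\ge1}|\lambda_a|v_a . \tag{5}$$

Let $\chi_s$ be any continuous semimartingale of unit Slater vectors over $\phi_s$, with $\chi_0=|\phi_0\rangle$. Put $|F_s\rangle=e^{-isH_0}\chi_s$, and define the real action
$$S=\int_0^ti\langle\chi_s|\circ d\chi_s\rangle-\int_0^t\langle\chi_s|V(s)|\chi_s\rangle\,ds . \tag{6}$$
The product $e^{iS}|F_t\rangle$ does not depend on the choice of phases. On smooth paths,
$$S=\int\langle F_s|(i\partial_s-H)|F_s\rangle\,ds .$$
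For $V=0$ this is the action $\int\operatorname{tr}P\,u^\dagger(i\partial_s-h)u$ of [6], where $u$ is the $W_\infty$ element that carries $P$ to the state $F_s$. The agreement is up to the energy of the sea and the sign convention for $h$.

**Theorem.** *The operator $H$ is essentially self-adjoint on $D(H_0)\cap D(\mathcal N^2)$. Let $\phi_0\in\mathcal O$ satisfy $\phi_0-P\in\mathcal X$. Then (4) has a solution in $\mathcal O$ for all $t\ge0$. Let $\mathbb P$ be its law, and put $d\mu_t=e^{K_t}d\mathbb P$. Then $\mu_t$ is a finite positive measure on $C([0,t];\mathcal O)$, and*
$$e^{-itH}|\phi_0\rangle=\int d\mu_t[\phi]\;e^{iS[\phi]}\,|F_t\rangle . \tag{7}$$
*For every $p>0$,*
$$\mathbb E\,e^{pK_t}\le4\exp\big(pq_0G+p^2G^3\big), \tag{8}$$
*where $G=e^{Cgt}-1$ and $q_0=1+\log\big(1+\|\phi_0-P\|_\gamma^2/\sigma\big)$.*

The integral (7) converges absolutely in Fock space. Its permitted initial states include all finite particle-hole configurations supported in finitely many levels, so they span a dense subspace. The bound (8) involves neither $h$ nor the number of fermions.

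The density $e^{K_t}$ has a simple meaning. Neighbouring coherent states have $|\langle\phi|\phi'\rangle|\simeq1-\frac14\|\phi-\phi'\|_2^2$. Along a Brownian path this loss is of first order in the time step, and $e^{K_t}$ compensates for it.

We begin the proof with the algebraic step, which is that of [15]. Suppose that $\phi_t$ solves (4). Let $\psi_t$ be the parallel transport of $|\phi_0\rangle$ along it, so that $\langle\psi|\circ d\psi\rangle=0$. In each chart, $\psi_t$ is obtained by integrating a scalar equation for the phase.

Put $\hat J_a=J(A_a)-j_a$. By (F2) and (F3), the horizontal lift of the vector field $z\phi^\perp A_a\phi+\text{h.c.}$ is $\psi\mapsto z\hat J_a\psi$. The derivative of $j_a$ along this field is $(z+\bar z)v_a$. Itô's formula applies to the smooth map into $D(\mathcal N^2)$, and gives
$$
\begin{aligned}
d\psi={}&\sum_{a\ge1}z_a\hat J_a\psi\,dB_a\\
&+\Big\{-i\lambda_0\hat J_0+\sum_{a\ge1}\Big[-i\lambda_aj_a\hat J_a+\tfrac12z_a^2\hat J_a^2-\tfrac12z_a(z_a+\bar z_a)v_a\Big]\Big\}\psi\,dt .
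\end{aligned}
$$
On the other hand,
$$V-\langle V\rangle=\lambda_0\hat J_0+\tfrac12\sum_{a\ge1}\lambda_a(\hat J_a^2+2j_a\hat J_a-v_a).$$
Since $z_a^2=-i\lambda_a$ and $|z_a|^2=|\lambda_a|$, the braces equal $-i(V-\langle V\rangle)-\kappa$. Therefore the vector
$$\Psi_t=e^{K_t}e^{iS}\chi_t=e^{K_t-i\int_0^t\langle V\rangle ds}\,\psi_t$$
satisfies
$$d\Psi=-iV(t)\Psi\,dt+\sum_{a\ge1}z_a\hat J_a\Psi\,dB_a . \tag{9}$$

It remains to show that the path exists for all times and that (9) can be averaged. For an infinite sea neither is evident, because $j_a$ and $v_a$ are unbounded on $\mathcal O$.

## 3. Finiteness of the measure

We describe a subspace by an idempotent $R=P+X$ which need not be hermitian. Non-hermitian density matrices also appear in the phase-space method of [19], and exponential weights like $W$ are familiar from [20].

The orthogonal projector onto the range of $R$ is given by Kaplansky's formula
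$$\phi(R)=RR^\dagger\big[1+(R-R^\dagger)(R^\dagger-R)\big]^{-1}. \tag{10}$$
To check it, write $R=\begin{pmatrix}1&b\\0&0\end{pmatrix}$ with respect to its range and the orthogonal complement. The bracket in (10) is at least $1$ for every $X$. Hence $\phi(R)-P$ is a smooth Hilbert–Schmidt valued function of $X\in\mathcal X$, with derivatives bounded on bounded sets.

The next lemma contains the main estimate.

**Lemma 2.** *Let $R=P+X$ be idempotent, with $X\in\mathcal X$ and $\phi=\phi(R)\in\mathcal O$. Put*
$$q=1+\log\big(1+\|X\|_\gamma^2/\sigma\big).$$
*Then $\|W\delta\|_2\le\|X\|_\gamma$, and for every admissible $A$,*
$$|j(A)|+v(A)\le C\sigma q . \tag{11}$$

*Proof.* The relations $R\phi=\phi$ and $\phi^\perp R=0$ give $P^\perp\phi=P^\perp X\phi$ and $P\phi^\perp=-PX^\dagger\phi^\perp$. Hence
$$\delta=P^\perp\phi-P\phi^\perp=P^\perp X\phi+PX^\dagger\phi^\perp .$$
The two terms have orthogonal ranges, and $W$ commutes with $P$. This proves $\|W\delta\|_2\le\|X\|_\gamma$.

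We also have $\|\delta\|\le1$, because $\delta$ is a difference of orthogonal projectors. This is the Pauli principle. We use it near the fermi level, and we use the weighted bound far from it. Put $n=\lceil(q-1)/2\gamma\rceil$ and $E=\sum_{|m|\le n}\Pi_m$. Then $e^{-\gamma n}\|X\|_\gamma\le\sqrt\sigma$.

In case (a) we have $\|A\Pi_m\|_1\le C\sigma$, and hence $\|A\Pi_m\|_2^2\le C\sigma$. It follows that
$$\|A\delta\|_1\le\|AE\|_1+\|AE^\perp W^{-1}\|_2\|W\delta\|_2\le C\sigma(2n+1)+C\sqrt\sigma\,e^{-\gamma n}\|X\|_\gamma\le C\sigma q .$$
This bounds $|j(A)|$, and also $\|A\delta\|_2^2\le\|A\delta\|\,\|A\delta\|_1$.

In case (b), charge neutrality gives
$$\|\delta\|_2^2=2\|P\delta\|_2^2\le2\operatorname{rank}(PE)+2\|E^\perp\delta\|_2^2\le2\sigma(n+1)\le C\sigma q .$$
This bounds $\|A\delta\|_2^2$. It also bounds $|j(A)|$, by (2) and Lemma 1.

In both cases
$$v(A)=\tfrac12\|[A,\phi]\|_2^2\le\|[A,P]\|_2^2+4\|A\delta\|_2^2\le C\sigma q .\qquad∎$$

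Now solve $dR=\sum_a[A_a,R]\,d\zeta_a$ with $R_0=\phi_0$. In Itô form this reads
$$
\begin{aligned}
dX={}&\sum_{a\ge1}z_a[A_a,R]\,dB_a\\
&+\Big(\tfrac12\sum_{a\ge1}z_a^2[A_a,[A_a,R]]-i\lambda_0[A_0,R]-i\sum_{a\ge1}\lambda_aj_a[A_a,R]\Big)dt .
\end{aligned} \tag{12}
$$
Here $j_a$ is the real part of (2), evaluated at $\phi(R)$. By Lemma 1 the coefficients are locally Lipschitz on $\mathcal X$, uniformly in $t$. So there is a unique solution up to the time at which $\|X\|_\gamma$ becomes infinite [21].

Commutators are derivations. By Itô's product rule, $R^2-R$ therefore obeys the same equation, regarded as a linear equation with the $j_a$ given. It starts at zero, so $R$ remains idempotent.

The flow $R\mapsto e^{\epsilon Y}Re^{-\epsilon Y}$ moves the range of $R$ by $e^{\epsilon Y}$. The map (10) thus sends the vector field $[Y,R]$ to $\phi^\perp Y\phi+\text{h.c.}$ By the Stratonovich chain rule, $\phi_t=\phi(R_t)$ solves (4). It stays in $\mathcal O$ by continuity.

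Next apply Itô's formula to $q_t=1+\log(1+\|X_t\|_\gamma^2/\sigma)$. By Lemma 1, both $[A_a,R]$ and $[A_a,[A_a,R]]$ have norm at most $C(\sigma+\|X\|_\gamma^2)^{1/2}$. Hence $dq=dM+\beta\,dt$, where $M$ is a continuous local martingale and
$$d[M]\le C\lambda\,dt,\qquad\beta\le C\Big(\lambda+|\lambda_0|+\sum_{a\ge1}|\lambda_a||j_a|\Big).$$
Lemma 2 now closes the estimate. With one constant $C_1=C_1(\gamma)$,
$$d[M]\le C_1g\,dt,\qquad\beta\le C_1gq,\qquad\kappa\le C_1gq .$$
Put $M_t^*=\sup_{s\le t}M_s$ and $G=e^{C_1gt}-1$. Gronwall's inequality gives, on every path,
$$q_s\le(q_0+M_t^*)\,e^{C_1gs}\quad(s\le t),\qquad K_t\le(q_0+M_t^*)\,G . \tag{13}$$

The bracket of $M$ is bounded on bounded time intervals, so $M^*$ stays finite and there is no explosion. For $\theta>0$, Doob's inequality and the exponential martingale give
$$\mathbb E\,e^{\theta M_t^*}\le4\,\mathbb E\,e^{\theta M_t}\le4\,e^{\theta^2C_1gt/2}. \tag{14}$$
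Taking $\theta=pG$ and using $C_1gt\le G$ proves (8).

We can now average (9). Its martingale term has bracket
$$\int_0^t2\kappa\,e^{2K_s}ds=e^{2K_t}-1 .$$
This is integrable, so the martingale has mean zero. By (F4) and Lemma 2,
$$\|(\mathcal N+1)^2\Psi_s\|\le C\sigma^2e^{K_t+2q_s}\qquad(s\le t).$$
The supremum of the right side over $s\le t$ is integrable, by (13) and (14).

It follows that $\Phi(t)=\mathbb E\Psi_t$ is continuous in $D(\mathcal N^2)$ and satisfies $i\dot\Phi=V(t)\Phi$. Since $V(t)$ is symmetric, $\|\Phi(t)\|=1$. The right side of (7) is $y(t)=e^{-itH_0}\Phi(t)$.

Finally we identify $y(t)$, using the standard link between global solutions and self-adjointness [22]. Applying the construction to $-h$ and $-\lambda_a$ extends $y$ to negative times. For $\xi\in D(H_0)$ we have
$$i\partial_t\langle\xi|y\rangle=\langle H_0\xi|y\rangle+\langle\xi|Vy\rangle . \tag{15}$$
For $\eta\in C_c^\infty(\mathbb R)$ put $y_\eta=\int\eta(t)y(t)\,dt$. Equation (15) shows that $y_\eta\in D(H_0)\cap D(\mathcal N^2)$ and $Hy_\eta=-iy_{\eta'}$.

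Suppose that $H^\dagger\xi=\pm i\xi$. Then $f(t)=\langle\xi|y(t)\rangle$ obeys $f'=\mp f$ as a distribution. It is bounded on $\mathbb R$, so it vanishes. Thus $\xi$ is orthogonal to every permitted initial state, and $\xi=0$. This proves essential self-adjointness.

By closure, (15) gives $i\partial_t\langle\xi|y\rangle=\langle H\xi|y\rangle$ for all $\xi$ in the domain of the closure of $H$. Hence $y(t)=e^{-itH}|\phi_0\rangle$, and the theorem is proved. ∎

The free theory of [6] is a special case. If all $\lambda_a$ vanish, $\mu_t$ is concentrated on the classical trajectory. Pairs of terms with the same $A_a$ and opposite $\lambda_a$ cancel in $V$, and give fluctuating representations of the same free evolution.

Our measure depends on the hamiltonian, unlike the formal measure of [6]. Some such dependence is unavoidable. Suppose that one finite complex measure $\nu$ on continuous paths satisfied
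$$\langle P|\,T e^{-i\int J(Y_s)ds}|P\rangle=\int d\nu\;e^{-i\int j(Y_s)ds}$$
for all piecewise constant, finite-rank, hermitian sources $Y_s$. Take $Y=A/\epsilon$ on $(s-\epsilon,s)$ and $Y=A'/\epsilon$ on $(s,s+\epsilon)$. The left side is $\langle P|e^{-iJ(A')}e^{-iJ(A)}|P\rangle$. By dominated convergence, the right side has a limit as $\epsilon\to0$ that is symmetric in $A$ and $A'$. This would force $\operatorname{tr}P[A,A']=0$ for all such $A,A'$, which is false unless $P$ is $0$ or $1$.

## 4. Path integral for the c = 1 model

We now show that local interactions on the line are admissible. Let $h$ be any self-adjoint realization of $-\partial_x^2+U(x)$ on $L^2(\mathbb R)$. We assume that $U$ is real on $\mathbb R$ and holomorphic near the strip $|\operatorname{Im}x|\le b$. We absorb the fermi energy into $U$, so that $P$ is the spectral projection onto $h<0$.

The double-scaled $c=1$ model has $U=-x^2-2\mu$, after a rescaling of time. Its spectrum is continuous and its sea is infinitely deep. The homogeneous gas in infinite volume has $U=-k_F^2$.

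Let $\Pi_n$ be the spectral projection of $h$ onto $\big[\,n|n|,\ (n+1)|n+1|\,\big)$. For $f$ holomorphic in the open strip and $\varepsilon>0$, put
$$f^\sharp(x)=\sup_{|\zeta-x|<b}|f(\zeta)|,\qquad \bar U=1+U^\sharp,\qquad\|f\|_\sharp=\int_{\mathbb R} f^\sharp\,e^{\varepsilon\bar U}dx .$$

**Lemma 3.** *There are $\gamma>0$ and $C$, depending only on $b$ and $\varepsilon$, such that*
$$\|\Pi_nf\,\Pi_m\|_1\le C\|f\|_\sharp\,e^{-2\gamma|n-m|}\quad\text{for all }n,m .$$

*Proof.* Put $k_n=n+\frac12$ for $n\ge0$, and $k_n=i|n+\frac12|$ for $n<0$. Then
$$|k_n|\ge\tfrac12,\qquad\|(h-k_n^2)\Pi_n\|\le2|k_n|,\qquad|k_n\pm k_m|\ge|n-m|/\sqrt2 .$$

We first bound the functions in one level. Let $\varphi\in\operatorname{Ran}\Pi_n$ have norm one, and write $k=k_n$. The function $\omega=-\varphi''-k^2\varphi$ has $L^2$ norm at most $2|k|+\bar U(x)$ on $(x-b,x+b)$. Take a cutoff $\eta$ supported in this interval and equal to $1$ near $x$. Use the Green function $\Gamma=ie^{ik|x'-s|}/2k$. After one integration by parts, for $x'$ near $x$,
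$$\varphi(x')=\int\Big[\Gamma\eta\,\omega+\big(2\partial_s(\Gamma\eta')-\Gamma\eta''\big)\varphi\Big]ds .$$
Away from $s=x'$, the $l$-th derivative of $\Gamma$ is at most $|k|^{l-1}/2$ in modulus. Hence
$$|\varphi(x)|+|\varphi'(x)|/|k|\le C\bar U(x).$$

There are therefore vectors $e_n(x)\in\operatorname{Ran}\Pi_n$ with $\varphi(x)=\langle e_n(x)|\varphi\rangle$ and $\|e_n\|+\|e_n'\|/|k_n|\le C\bar U$. They satisfy $e_n''=(U-h)e_n$. This holds weakly by construction, and then strongly because $h$ is bounded on the level. The combinations $e_n^\pm=\frac12(e_n\pm e_n'/ik_n)$ obey
$$(e_n^\pm)'=\pm ik_ne_n^\pm\pm\frac{U-h+k_n^2}{2ik_n}\,(e_n^++e_n^-). \tag{16}$$
On the level, the operator in the last term has norm at most $1+|U|$.

Let $Y(x)$ be the vector of the four operators $|e_n^\pm(x)\rangle\langle e_m^\pm(x)|$, normed by the sum of their trace norms. Then $\|Y\|\le C\bar U^2$, and (16) gives
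$$Y'=(D+Q(x))Y .$$
Here $D$ is constant and diagonal, with entries $\pm ik_n\pm ik_m$. Thus $\|D^{-1}\|\le\sqrt2/|n-m|$ for $n\ne m$. The operator $Q$ is affine in $U$. It therefore extends holomorphically, with $\|Q(\zeta)\|\le4\bar U(x)$ for $|\zeta-x|<b$.

We have $\Pi_nf\,\Pi_m=\int T_0Y\,dx$, where $T_0$ sums the four components and multiplies by $f$. Substitute $Y=D^{-1}(Y'-QY)$ and integrate by parts. This gives
$$\int T_lY\,dx=\int T_{l+1}Y\,dx,\qquad T_{l+1}=-T_l'D^{-1}-T_lD^{-1}Q .$$
Fix an integer $r\ge1$. Cauchy's estimate on the discs of radii $b(1-l/r)$ about $x$ gives
$$\|T_r(x)\|\le\Big(\frac{\sqrt2\,(r/b+4\bar U)}{|n-m|}\Big)^rf^\sharp\le\Big(\frac{C_2r}{|n-m|}\Big)^re^{\varepsilon\bar U/2}f^\sharp ,$$
with $C_2=\sqrt2\max(1/b,8/\varepsilon)$. In the last step we used $(r+s)^r\le r^re^s$. The same estimates show that each $T_lY$ with $l<r$ is integrable together with its derivative. So the integrations by parts produce no boundary terms.

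Since $\bar U^2\le Ce^{\varepsilon\bar U/2}$, we obtain
$$\|\Pi_nf\,\Pi_m\|_1\le C\|f\|_\sharp\,\big(C_2r/|n-m|\big)^r .$$
The bound $C\|f\|_\sharp$ holds directly, without integration by parts. Choosing $r=\lfloor|n-m|/eC_2\rfloor$ proves the lemma with $2\gamma=1/eC_2$. ∎

Thus every real $f$ with $\|f\|_\sharp<\infty$ is a multiple of an admissible operator, with $\sigma=1$.

Suppose now that $U$ grows at most quadratically in the strip, as in both examples above. Let $\rho$ be the density with that of the sea subtracted, and consider
$$V=\int u(x)\rho(x)\,dx+\frac12\iint w(x,y)\rho(x)\rho(y)\,dx\,dy . \tag{17}$$
Let $u$ and $w$ be real on real arguments, with $w$ symmetric. Assume that they are holomorphic in a strip in each variable, with bounds $Ce^{-c(\operatorname{Re}x)^2}$ and $Ce^{-c(\operatorname{Re}x)^2-c(\operatorname{Re}y)^2}$ there. The one-body term can be used to remove the self-interaction $\frac12w(x,x)$.

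To bring (17) into the form (3), note that the Fourier transform of $e^{c(x^2+y^2)/2}w$ decays like $e^{-b'(|k|+|l|)}$ for some $b'>0$. So $w$ is an integral of products of the functions $e^{-cx^2/2+ikx}$. For small $\varepsilon$, these functions have $\sharp$-norm at most $Ce^{b|k|}$.

Decrease $b$ so that $b<b'$ and $u$ is holomorphic in a wider strip. The integral then converges in the projective tensor product, so $w$ is an absolutely convergent sum of products. Taking real parts, symmetrizing and polarizing gives
$$w(x,y)=\sum_a\lambda_af_a(x)f_a(y),\qquad f_a\text{ real},\qquad\sum_a|\lambda_a|\,\|f_a\|_\sharp^2<\infty .$$
Lemma 3 and the theorem now give the following result.

**Corollary.** *Formula (7) and the bound (8) hold for the double-scaled $c=1$ model with any interaction (17), at every fermi level, every coupling and every time. They also hold for the infinite homogeneous gas with such an interaction.*

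An example is the softened Coulomb force
$$w(x,y)=\alpha\,e^{-c(x^2+y^2)}\big(1+(x-y)^2\big)^{-1/2},\qquad\alpha\in\mathbb R .$$

## 5. Large N (high density) limit

We turn to $N$ fermions on the torus $(\mathbb R/2\pi\mathbb Z)^d$. Let $h$ be any real function of the momentum $p\in\mathbb Z^d$. Let $P$ be the ball $|p|\le k_F$, and let $\Pi_n$ be the shell $n<|p|-k_F\le n+1$. Condition (b) holds with $\sigma=C_d(1+k_F)^{d-1}$.

Up to a constant, a real even pair potential with Fourier coefficients $\hat w_k$ gives
$$V=\frac12\sum_{k\ne0}\hat w_k\big[J(\cos k\cdot x)^2+J(\sin k\cdot x)^2\big].$$
Multiplication by $e^{ik\cdot x}$ changes the level by less than $|k|+1$. Hence $\cos k\cdot x$ and $\sin k\cdot x$ become admissible after multiplication by $e^{-2\gamma(|k|+1)}$. The theorem applies with
$$g=2\sigma\sum_{k\ne0}|\hat w_k|\,e^{4\gamma(|k|+1)}, \tag{18}$$
which is finite for small $\gamma$ whenever $w$ is analytic.

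For $d=1$, (18) is independent of $N$. Starting from $\phi_0=P$, all moments of the weight are therefore bounded uniformly in $N$, for any dispersion and any coupling. By comparison, the elementary estimate $v(A)\le N\|A\|^2$ gives only $e^{K_t}\le e^{CNt}$.

For $d\ge2$, take the mean-field scaling with potential $w/N$ and $\hbar=N^{-1/d}$. The potential entering $e^{-itH/\hbar}$ is then $N^{-(d-1)/d}w$. This factor cancels $\sigma$ in (18), and the moments are again bounded uniformly in $N$. Here the elementary estimate gives $\exp(CN^{1/d}t)$.

In both cases, the mean of $n$ independent samples of (7) has mean-square error $(\mathbb Ee^{2K_t}-1)/n$, which is bounded uniformly in $N$.

The uniform bound also lets us take the limit of the measure itself. Let $d=1$, $k_F\in\mathbb N$, $h=p^2/2k_F$ and $\phi_0=P$, with $w$ fixed. Label each momentum by its level and its sign, assigning $p=0$ to the positive branch. This embeds the one-particle space in $\ell^2(\mathbb Z)\otimes\mathbb C^2$. Extend the $A_a$ by zero, and regard the added deep levels as filled. All values of $N$ then share one orbit, with $\sigma=2$.

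As $N\to\infty$, the matrix elements of $A_a(t)$ converge to those of the Luttinger model. Each branch becomes a copy of $L^2(S^1)$, on which $A_a(t)$ is multiplication by a constant times $\cos k(\theta+t)$ or $\sin k(\theta+t)$.

Each $A_a$ has a fixed band width. By Lemma 1 and dominated convergence, the coefficients of (12) therefore converge at each $(t,X)$. Their local Lipschitz constants are independent of $N$. Use the same Brownian motions for all $N$, and stop the processes when they leave a large ball. Gronwall's inequality shows that the stopped solutions converge in mean square, uniformly on $[0,t]$. By (13) and (14), the probability of leaving the ball is uniformly small.

Thus the paths and $K_t$ converge in probability. By (8) with $p=2$, the densities $e^{K_t}$ converge in $L^1$. Hence **the measures $\mu_t$ converge weakly to the measure of the Luttinger model.**

The limiting measure can be computed, because the limiting operators $A_a$ commute. The solution of (12) is
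$$R_t=e^{\Lambda_t}Pe^{-\Lambda_t},\qquad\Lambda_t=\sum_a\int_0^tA_a\,d\zeta_a .$$
On each branch write $\Lambda=i\Theta+\Lambda_-$, where $\Theta$ is real with zero mean and $\Lambda_-$ has no positive Fourier modes. The operator $e^{\Lambda_-}$ maps the sea onto itself, so
$$\phi_t=e^{i\Theta_t}Pe^{-i\Theta_t}.$$

In this state the Schwinger term gives $j_a=\sum_\pm\int A_a\,\partial_\theta\Theta\,d\theta/2\pi$, where the sum is over the two branches. This is linear in $\Theta$. So $\Theta$ solves a linear equation with additive noise, and it is a Gaussian process.

Since $e^{i\Theta}$ commutes with $A_a$, the variances $v_a$ keep their values in the sea. Each of $\cos k\theta$ and $\sin k\theta$ contributes $|k|/4$ per branch. Therefore
$$\mu_t=\exp\Big(\frac t2\sum_k|k|\,|\hat w_k|\Big)\times(\text{a Gaussian probability measure on }\Theta).$$
These states are fermi fluids whose two edges are displaced by $\partial_\theta\Theta$. They are the unfolded profiles to which [6] restricts the theory in order to obtain collective field theory. Here the restriction follows from the high density limit.

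In summary, the $W_\infty$ path integral is an absolutely convergent integral over continuous paths of projectors. It gives the exact dynamics of interacting non-relativistic fermions in one dimension, including the infinite sea of the $c=1$ model. Its weight is controlled by the fermi surface alone, and at high density its measure becomes that of a Gaussian collective field.
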